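\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\cd}{\circledast}
\newcommand{\KK}{\mathbb K}
\newcommand{\RR}{\mathscr R}
\newcommand{\GG}{\mathscr G}
\newcommand{\tp}{\tilde p}
\newcommand{\tg}{\tilde g}
\newcommand{\ee}{\mathbf e}

\begin{document}

\title[Macdonald superpolynomials with a third parameter]
{Macdonald polynomials in superspace: a third parameter and the classification of the scalar products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blondeau-Fournier, Desrosiers, Lapointe and Mathieu proved that the symmetric functions in superspace have a basis that is triangular in the dominance order and orthogonal for a certain $(q,t)$-deformation of the power-sum scalar product. We show that their theorem remains true with a third free parameter, which has no counterpart for ordinary symmetric functions. The new superpolynomials are given by a determinantal formula. Their norms are computed, and involve the distribution function of the $(q,t)$-transition measure of a Young diagram. We then prove that no further extension of this kind is possible: every multiplicative power-sum scalar product with a unique triangular orthogonal basis belongs, up to rescaling, to the three-parameter family. The numerical values of the parameters for which the basis exists are determined exactly.
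\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Macdonald superpolynomials and their scalar product}

The algebra $\RR$ of symmetric functions in commuting variables $x_i$ and anticommuting variables $\theta_i$ has a monomial basis $m_\La$ and a power-sum basis $p_\La$, both indexed by superpartitions $\La=(\La^a;\La^s)$. (The notation is reviewed in Section~\ref{sps}.) Given \emph{weights} $v_0,v_1,\dots$ and $w_1,w_2,\dots$ in a field of characteristic zero, define the multiplicative scalar product
\begin{equation}\label{sp}
\langle p_\La,p_\Om\rangle=\delta_{\La\Om}\,z_{\La^s}\prod_i v_{\La^a_i}\prod_j w_{\La^s_j}.
\end{equation}
We call the weights \emph{admissible} if there is exactly one family $\{P_\La\}$ such that
\begin{equation}\label{cond}
\begin{array}{ll}
1)& P_\La=m_\La+\sum_{\Om<\La}c_{\La\Om}\,m_\Om,\\[2pt]
2)& \langle P_\La,P_\Om\rangle=0\quad\text{for }\La\ne\Om.
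\end{array}
\end{equation}
The dominance order is only partial, so these conditions are overdetermined. The main theorem of \cite{BDLM2} states that, over $\mathbb Q(q,t)$, the weights
\begin{equation}\label{old}
v_r=q^r\quad(r\ge0),\qquad w_r=\frac{1-q^r}{1-t^r}\quad(r\ge1)
\end{equation}
are admissible. The solution is the family of Macdonald superpolynomials. We omit throughout the sign $(-1)^{\binom m2}$ that \cite{BDLM2} attaches to the fermionic degree $m$, since it plays no role in \eqref{cond}.

The weights \eqref{old} were found by experiment. An earlier proposal \cite[Conjecture~34]{DLM} was refuted in \cite{BDLM1}, where \eqref{old} was selected from a one-parameter family of corrections by a computation in degree $(4|1)$. Since then, the norms and evaluations have been obtained in \cite{GL}, and the orthogonality has been extended to the $m$-symmetric setting in \cite{CL}. The polynomials have also been studied in connection with the quantum toroidal algebra of $\mathfrak{gl}_{1|1}$ \cite{GMT,KOS}. In all these works the polynomials depend on the two parameters $q$ and $t$.

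Here we determine all admissible weights. For ordinary symmetric functions the analogous question goes back to Kerov \cite{Ker1,Ker2}. No answer to that question is used below.

\subsection{The main result: a third parameter, and no other}

Our first result is that one of the weights in \eqref{old} can be chosen freely.

\begin{theorem}\label{main1}
Let $q,t,u$ be indeterminates. The weights
\[
v_0=u,\qquad v_r=q^r,\qquad w_r=\frac{1-q^r}{1-t^r}\qquad(r\ge1)
\]
are admissible.
\end{theorem}

The solution and its norms are given in Definition~\ref{defP} and Proposition~\ref{exist}. The case $u=1$ is the theorem of \cite{BDLM2}.

A \emph{rescaling} $(v_r,w_r)\mapsto(\beta\gamma^rv_r,\gamma^rw_r)$, with $\beta\gamma\neq0$, multiplies \eqref{sp} by a constant in each degree and so does not change \eqref{cond}. The parameter $u=v_0v_2/v_1^2$ is invariant under rescaling.

For the converse we use coordinates that include the Jack and Hall--Littlewood limits. Given $\alpha$ and $t$, put
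\begin{equation}\label{bracket}
Q=1+\alpha(1-t),\qquad [a,b]=\alpha\,[a]_Q+[b]_t,\qquad\text{where}\quad [r]_z=1+z+\dots+z^{r-1}.
\end{equation}
Thus $(1-t)[a,b]=Q^a-t^b$. With $q=1/Q$, the weights of Theorem~\ref{main1} are a rescaling of
\begin{equation}\label{new}
v_0=u,\qquad v_r=1,\qquad w_r=\frac{[r,0]}{[0,r]}\qquad(r\ge1).
\end{equation}

For a partition $\la$, let $\mathcal C(\la)$ be the set of rows in which a cell can be added to $\la$. For $i\in\mathcal C(\la)$ put
\begin{equation}\label{psi}
\psi_i=\prod_{s\text{ in column }\la_i+1}\frac{[a(s)+1,\,l(s)]}{[a(s)+1,\,l(s)+1]},\qquad
\psi'_i=\prod_{s\text{ in row }i}\frac{[a(s),\,l(s)+1]}{[a(s)+1,\,l(s)+1]},
\end{equation}
where $s$ runs over cells of $\la$, with arm-length $a(s)$ and leg-length $l(s)$. The numbers $\pi_i=\psi_i\psi'_i$ add up to $1$. They form the transition measure of $\la$, studied in \cite{GH} and, in the Jack case, in \cite{Ker3}. For $i\geq 1$ let
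\begin{equation}\label{Di}
D_i(\la)=1+(u-1)\sum_{j\in\mathcal C(\la),\ j\ge i}\pi_j .
\end{equation}

\begin{theorem}\label{main2}
Let $\KK$ be an algebraically closed field of characteristic zero. Weights in $\KK$ are admissible if and only if they are a rescaling of \eqref{new} for some $(\alpha,t,u)\in\KK^3$ such that
\begin{enumerate}
\item[(a)] $[a,b]\ne0$ for all nonnegative integers $a,b$, not both zero;
\item[(b)] $D_i(\la)\ne0$ for all partitions $\la$ and all $i\ge 1$.
\end{enumerate}
\end{theorem}

For $t\ne1$, condition (a) reads $Q^a\ne t^b$. For $t=1$, the Jack case, it reads $\alpha\notin\mathbb Q_{\le0}$. Condition (b) is empty for $u=1$. Both conditions hold for real parameters with $\alpha,u>0$ and $t,Q>-1$.

\subsection{Two key tools: an exterior algebra and rank conditions}

Theorem~\ref{main1} rests on the following observation. The Macdonald superpolynomials whose diagrams have the same squares span an exterior algebra, and a change of $v_0$ is induced by a rank-one change of the scalar product on its generators. The generators are totally ordered, so the Gram--Schmidt process applies to them.

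For Theorem~\ref{main2} we use the fact that $P_\La$ vanishes in fewer than $\ell(\La)$ variables. This forces linear relations among the coefficients of the reproducing kernel. The idea of examining these coefficients in two variables is Kerov's \cite{Ker1,Ker2}. In superspace there is such a relation in every fermionic degree. Letting the fermionic degree grow, we show that $v_1,v_2,\dots$ is a geometric progression. The fermionic degrees $0$, $1$ and $2$ then determine the $w_r$.

\subsection{Organization of the article}

Sections~\ref{sps} and \ref{nonsym} collect definitions and known results. In Section~\ref{three} we construct the new superpolynomials, prove Theorem~\ref{main1} and explain conditions (a) and (b). Section~\ref{adm} derives the rank conditions and a duality. The weights $v_r$ are determined in Section~\ref{ferm} and the weights $w_r$ in Section~\ref{bos}, which completes the proof of Theorem~\ref{main2}. Section~\ref{weak} shows that further solutions appear if multiplicativity is dropped or the triangularity is weakened.

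\section{Symmetric polynomials in superspace}\label{sps}

We follow \cite{Mac} for partitions and symmetric functions, and \cite{BDLM2} for superspace. Let $\RR_N$ be the algebra of polynomials in $x_1,\dots,x_N,\theta_1,\dots,\theta_N$ that are invariant under permutations of the pairs $(x_i,\theta_i)$. The graded inverse limit $\RR$ is the free supercommutative algebra on
\[
\tp_r=\sum_i\theta_ix_i^r\quad(r\ge0),\qquad p_r=\sum_ix_i^r\quad(r\ge1).
\]

A superpartition $\La=(\La^a;\La^s)=(\La_1,\dots,\La_m;\La_{m+1},\dots,\La_\ell)$ consists of integers $\La_1>\dots>\La_m\ge0$ and a partition $\La^s$. Its length is $\ell(\La)=\ell$. Its degree is $(n|m)$, where $n=\sum\La_i$, and $m$ is called the fermionic degree. We put $p_\La=\tp_{\La_1}\cdots\tp_{\La_m}p_{\La^s}$, and $m_\La$ is the sum of the distinct images of $\theta_1\cdots\theta_mx_1^{\La_1}\cdots x_\ell^{\La_\ell}$ under permutations.

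Sorting the parts of $\La$ gives a partition $\La^*$. Adding $1$ to each part of $\La^a$ before sorting gives a partition $\La^\cd$. The cells of $\La^\cd/\La^*$ are called circles. In a fixed degree, the dominance order is
\[
\Om\le\La\iff \Om^*\le\La^*\ \text{ and }\ \Om^\cd\le\La^\cd .
\]
It is reversed by the conjugation $\La\mapsto\La'$, which conjugates both partitions. With $\delta=(m-1,\dots,1,0)$, the greatest element in degree $(\binom m2+d\,|\,m)$ is $(\delta+(d);\,)$.

The superpartitions with $\La^*=\la$ correspond to the subsets $S\subseteq\mathcal C(\la)$, where $S$ is the set of rows containing a circle. We then write $\La=(\la,S)$.

\section{The two-parameter family and the non-symmetric Macdonald polynomials}\label{nonsym}

In this section and the next, $\alpha$ and $t$ are indeterminates and $q=1/Q$. We write $P_\La$ for the Macdonald superpolynomials of \cite{BDLM2}. They solve \eqref{cond} for the scalar product $\langle\,,\rangle_1$ given by \eqref{new} with $u=1$.

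We need a few facts on the non-symmetric Macdonald polynomials $E_\eta$, $\eta\in\mathbb Z_{\ge0}^N$, in the conventions of \cite[Section~3]{BDLM2}. We have $E_\eta=x^\eta+\text{lower terms}$, for an order in which $s_j\eta\prec\eta$ when $\eta_j>\eta_{j+1}$. To the entry $\eta_j$ one attaches
\[
\bar\eta_j=q^{\eta_j}\,t^{-\#\{k<j\,:\,\eta_k\ge\eta_j\}-\#\{k>j\,:\,\eta_k>\eta_j\}}.
\]
When two adjacent unequal entries are exchanged, each keeps its attached value. If $\eta_j=\eta_{j+1}$, then $E_\eta$ is symmetric in $x_j,x_{j+1}$. If $\eta_j>\eta_{j+1}$, the Hecke generator $T_j$ preserves the span of $E_\eta$ and $E_{s_j\eta}$, and
\begin{equation}\label{hecke}
(T_j+1)E_{s_j\eta}=t\bigl(E_\eta+\chi_j(\eta)E_{s_j\eta}\bigr),\qquad
\chi_j(\eta)=\frac{1-t^{-1}\bar\eta_j/\bar\eta_{j+1}}{1-\bar\eta_j/\bar\eta_{j+1}}.
\end{equation}
Now $(T_j-t)(T_j+1)=0$, and $T_jF=tF$ means that $F$ is symmetric in $x_j,x_{j+1}$. Hence $\sum c_\eta E_\eta$ is symmetric in $x_j,x_{j+1}$ if and only if
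\begin{equation}\label{symcrit}
c_{s_j\eta}=\chi_j(\eta)\,c_\eta\qquad\text{whenever }\eta_j>\eta_{j+1}.
\end{equation}

Let $N$ be large. Let $\mathbf a$ be $\La^a$ written in increasing order, and pad $\La^s$ with zeros to length $N-m$. Write $A_m$ for the antisymmetrizer $\sum_\sigma\operatorname{sgn}(\sigma)\,\sigma$ in $x_1,\dots,x_m$. By \cite[Section~4.1]{BDLM2}, the coefficient of $\theta_1\cdots\theta_m$ in $P_\La$ is $A_mZ$, where $Z$ is symmetric in $x_{m+1},\dots,x_N$ and is a combination of the $E_{(\mathbf a,\nu)}$, with $\nu$ a rearrangement of $\La^s$. By \eqref{symcrit} such a combination is unique up to a scalar. Let $Z_\La$ be the one in which $E_{(\mathbf a,\La^s)}$ has coefficient $1$. Since $(\mathbf a,\nu)\preceq(\mathbf a,\La^s)\preceq(\sigma\mathbf a,\La^s)$ for all $\sigma\in S_m$, the monomial $x^{(\mathbf a,\La^s)}$ has coefficient $1$ in $A_mZ_\La$. Therefore
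\begin{equation}\label{PZ}
[\theta_1\cdots\theta_m]\,P_\La=(-1)^{\binom m2}A_mZ_\La .
\end{equation}

We also use the norm formula of Gonz\'alez and Lapointe \cite{GL}. For the weights \eqref{old}, the squared norm of $P_\La$ is
\[
q^{|\La^a|}\prod_{s\in\La^*}\frac{1-q^{a_{\La^*}(s)+1}t^{l_{\La^\cd}(s)}}{1-q^{a_{\La^\cd}(s)}t^{l_{\La^*}(s)+1}} .
\]
(In \cite{GL} the cells having a circle in both their row and their column are omitted. They contribute $1$.) After rescaling, this becomes
\begin{equation}\label{norm1}
N_\La:=\langle P_\La,P_\La\rangle_1=\prod_{s\in\La^*}\frac{[a_{\La^*}(s)+1,\ l_{\La^\cd}(s)]}{[a_{\La^\cd}(s),\ l_{\La^*}(s)+1]} .
\end{equation}
Comparing \eqref{norm1} with \eqref{psi} cell by cell, we find
\begin{equation}\label{mult}
N_{(\la,S)}=N_\la\prod_{i\in S}\frac{\psi'_i}{\psi_i},\qquad\text{where } N_\la=N_{(\la,\emptyset)}.
\end{equation}

\section{The three-parameter superpolynomials}\label{three}

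\subsection{Multiplication by $\tp_0$}

The next lemma is the simplest of the Pieri rules in superspace considered in \cite{GJL,KOS}. We claim no novelty for it, but include a proof in our conventions.

\begin{lemma}\label{pieri}
We have
\[
\tp_0\,P_{(\la,S)}=\sum_{i\in\mathcal C(\la)\setminus S}(-1)^{\#\{j\in S\,:\,j<i\}}\,\psi_i\,P_{(\la,S\cup\{i\})}.
\]
\end{lemma}

\begin{proof}
Let $\La=(\la,S)$ and $m=|S|$. For $F$ of fermionic degree $m$, the coefficient of $\theta_1\cdots\theta_{m+1}$ in $\tp_0F$ is $\frac{(-1)^m}{m!}A_{m+1}[\theta_1\cdots\theta_m]F$. For $F=P_\La$ it equals $(-1)^{\binom{m+1}2}A_{m+1}Z_\La$, by \eqref{PZ}.

Write $Z_\La=\sum_bZ^{(b)}$, where $Z^{(b)}$ collects the terms $E_{(\mathbf a,\nu)}$ with $\nu_1=b$. For $j\le m$ and $\eta_j>\eta_{j+1}$, the right side of \eqref{hecke} is symmetric in $x_j,x_{j+1}$, so
\[
A_{m+1}E_\eta=-\chi_j(\eta)\,A_{m+1}E_{s_j\eta}.
\]
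We use this to move $b$ to the left, past the larger entries of $\mathbf a$. If $b$ occurs in $\mathbf a$, we reach two equal adjacent entries, and $A_{m+1}Z^{(b)}=0$.

Otherwise $b=\la_i$ for a unique $i\in\mathcal C(\la)\setminus S$. The factors produced by these moves do not depend on the order of the last $N-m-1$ entries, and the relations \eqref{symcrit} for $j\ge m+2$ are preserved. Hence $A_{m+1}Z^{(b)}=c\,A_{m+1}Z_{(\la,S\cup\{i\})}$ for some constant $c$.

To find $c$, start from $(\mathbf a,\La^s)$. Bringing the first $b$ to position $m+1$ gives, by \eqref{symcrit}, a factor $\chi$ for each larger entry of $\La^s$. Each larger entry of $\mathbf a$ then gives a factor $-\chi$. The value attached to $b$ is $q^{\la_i}t^{1-i}$, and those attached to the larger entries are $q^{\la_j}t^{1-j}$ for $j<i$. Thus
\[
c=(-1)^{\#\{j\in S\,:\,j<i\}}\prod_{j<i}\frac{1-q^{\la_j-\la_i}t^{i-j-1}}{1-q^{\la_j-\la_i}t^{i-j}},
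\]
and the product is $\psi_i$.
\end{proof}

\subsection{Definition, triangularity and orthogonality}

Let $u$ be a further indeterminate, and let $\langle\,,\rangle_u$ be the scalar product with weights \eqref{new}.

\begin{definition}\label{defP}
For a partition $\la$, let $M$ be the upper unitriangular matrix indexed by $\mathcal C(\la)$ with entries
\[
M_{ij}=\frac{(1-u)\,\psi'_i\,\psi_j}{D_{i+1}(\la)}\qquad(i<j).
\]
For $S\subseteq\mathcal C(\la)$ we define
\[
P^{(u)}_{(\la,S)}=\sum_{T\subseteq\mathcal C(\la),\ |T|=|S|}\det(M_{ij})_{i\in S,\,j\in T}\;P_{(\la,T)} .
\]
\end{definition}

For example, $P^{(u)}_{(1;\,)}=m_{(1;\,)}+\frac1{1+u\alpha}\,m_{(0;1)}$.

\begin{proposition}\label{exist}
The $P^{(u)}_\La$ satisfy \eqref{cond} for $\langle\,,\rangle_u$, and for $\La=(\la,S)$ we have
\begin{equation}\label{normu}
\langle P^{(u)}_\La,P^{(u)}_\La\rangle_u=N_\La\prod_{i\in S}\frac{D_i(\la)}{D_{i+1}(\la)} .
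\end{equation}
\end{proposition}

\begin{proof}
The minor in Definition~\ref{defP} equals $1$ for $T=S$. It vanishes unless, for every $k$, the $k$-th smallest element of $T$ is at least the $k$-th smallest element of $S$. In that case $(\la,T)$ is obtained from $(\la,S)$ by moving circles down, so $(\la,T)\le(\la,S)$. This proves the triangularity.

Let $V_\la$ be the span of the $P_{(\la,S)}$, and let $\partial$ be the adjoint of multiplication by $\tp_0$ for $\langle\,,\rangle_1$. The $V_\la$ are mutually orthogonal for $\langle\,,\rangle_1$. They are stable under $\tp_0$ by Lemma~\ref{pieri}, hence also under $\partial$. The operator $\tp_0\partial$ is the orthogonal projection onto the span of the $p_\La$ that contain the factor $\tp_0$. Consequently
\begin{equation}\label{deform}
\langle F,G\rangle_u=\langle F,G\rangle_1+(u-1)\langle \tp_0\partial F,G\rangle_1 ,
\end{equation}
and the $V_\la$ are still mutually orthogonal for $\langle\,,\rangle_u$.

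Fix $\la$. Let $W$ be the space with basis $\ee_i$, $i\in\mathcal C(\la)$, and scalar product $(\ee_i,\ee_j)=\delta_{ij}\psi'_i/\psi_i$. Identify $V_\la$ with $\bigwedge W$ by
\[
P_{(\la,S)}\longmapsto \ee_{i_1}\wedge\dots\wedge\ee_{i_m},\qquad S=\{i_1<\dots<i_m\}.
\]
By \eqref{mult}, $N_\la^{-1}\langle\,,\rangle_1$ becomes the scalar product induced from $W$. By Lemma~\ref{pieri}, multiplication by $\tp_0$ becomes exterior multiplication by $\varepsilon=\sum_i\psi_i\ee_i$. Since $\tp_0P_\la$ and $P_\la$ have the same norm, $(\varepsilon,\varepsilon)=\sum_i\pi_i=1$.

According to \eqref{deform}, passing to $\langle\,,\rangle_u$ multiplies the scalar product by $u$ on the second summand of
\[
{\textstyle\bigwedge W=\bigwedge\varepsilon^\perp\ \oplus\ \varepsilon\wedge\bigwedge\varepsilon^\perp} .
\]
So $N_\la^{-1}\langle\,,\rangle_u$ is again induced from a scalar product on $W$, namely
\[
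(\ee_i,\ee_j)_u=(\ee_i,\ee_j)+(u-1)(\ee_i,\varepsilon)(\varepsilon,\ee_j)=\delta_{ij}\frac{\psi'_i}{\psi_i}+(u-1)\psi'_i\psi'_j .
\]
Put $\varepsilon_i=\sum_{j>i}\psi_j\ee_j$. Then $(\varepsilon_i,\ee_k)_u=\psi'_kD_{i+1}$ for $k>i$, while $(\varepsilon_i,\ee_i)_u=\psi'_i(D_{i+1}-1)$. It follows that
\[
\ee'_i=\ee_i+\frac{(1-u)\psi'_i}{D_{i+1}}\,\varepsilon_i=\sum_jM_{ij}\ee_j
\]
is orthogonal to $\ee_k$ for all $k>i$, and that
\[
(\ee'_i,\ee'_i)_u=(\ee'_i,\ee_i)_u=\frac{\psi'_i}{\psi_i}+\frac{(u-1)(\psi'_i)^2}{D_{i+1}}=\frac{\psi'_i}{\psi_i}\,\frac{D_i}{D_{i+1}} .
\]
The $\ee'_i$ thus form an orthogonal basis of $W$. Their exterior products are the $P^{(u)}_{(\la,S)}$, which gives the orthogonality and \eqref{normu}.
\end{proof}

The norms \eqref{normu} are nonzero, so the solution of \eqref{cond} is unique: it is the result of the Gram--Schmidt process along any linear extension of the dominance order. This proves Theorem~\ref{main1}.

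\subsection{Numerical values of the parameters}

\begin{proposition}\label{special}
Consider a point $(\alpha,t,u)\in\KK^3$ at which $[r,0]$ and $[0,r]$ are nonzero for all $r\ge1$. The weights \eqref{new} are admissible at this point if and only if conditions {\rm(a)} and {\rm(b)} of Theorem~\ref{main2} hold.
\end{proposition}

\begin{proof}
Let $\mathcal O$ be the localization of $\mathbb Q[\alpha,t,u]$ at the kernel of the evaluation at the point. In each degree, the Gram matrix of the $m_\La$ has entries in $\mathcal O$. Order it by a linear extension of the dominance order. Its leading principal minors are then the partial products of the norms \eqref{normu}.

If all these norms are units of $\mathcal O$, the Gram--Schmidt process takes place over $\mathcal O$, and the $P^{(u)}_\La$ specialize to the unique solution. Conversely, suppose that there is a solution at the point. Its norms are nonzero because the scalar product is nondegenerate. So the minors do not vanish at the point, and all the norms \eqref{normu} are units.

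Conditions (a) and (b) clearly make the norms units. Suppose now that the norms are units. For a rectangle with $a$ columns and $b$ rows,
\[
N_\la=\prod_{0\le i<a,\ 0\le j<b}\frac{[i+1,j]}{[i,j+1]} .
\]
By induction every ratio $[i+1,j]/[i,j+1]$ is a unit. Hence so is $[a,b]/[0,a+b]$, and (a) follows. Taking $|S|=1$ in \eqref{normu}, we then see that every $D_i/D_{i+1}$ is a unit. Since $D_i=1$ for large $i$, (b) follows.
\end{proof}

\section{Admissible weights: rank conditions and duality}\label{adm}

In Sections~\ref{adm}--\ref{bos} we consider arbitrary admissible weights in $\KK$, and $P_\La$ now denotes the corresponding solution of \eqref{cond}.

All the weights are nonzero. Otherwise the radical of the scalar product would have dimension at least $2$ in some degree. Then some $P_\Om$, with $\Om$ different from the greatest element $\La$ of that degree, would have norm zero, and replacing $P_\La$ by $P_\La+P_\Om$ would give a second solution. We write $\bar v_r=1/v_r$ and $\bar w_r=1/w_r$.

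\subsection{Kernel and rank conditions}

Define
\[
f(z)=\sum_{n\ge0}f_nz^n=\exp\sum_{r\ge1}\frac{\bar w_rz^r}r,\qquad
\sum_{n\geq 0}g_nz^n=\prod_if(x_iz),\qquad
\tg_n=\sum_{r=0}^n\bar v_r\,\tp_r\,g_{n-r},
\]
and $g_\La=\tg_{\La_1}\cdots\tg_{\La_m}g_{\La_{m+1}}\cdots g_{\La_\ell}$. The kernel
\[
\exp\Bigl(\sum_{r\ge1}\frac{\bar w_r}{r}p_r(x)p_r(y)+\sum_{r\ge0}\bar v_r\,\tp_r(x,\theta)\tp_r(y,\vartheta)\Bigr)=\prod_j\sum_{n\geq 0}(g_n+\tg_n\vartheta_j)\,y_j^n
\]
expands both as $\sum(-1)^{\binom m2}p_\La(x,\theta)p_\La(y,\vartheta)/\langle p_\La,p_\La\rangle$ and as $\sum(-1)^{\binom m2}g_\La(x,\theta)m_\La(y,\vartheta)$. Hence $\langle g_\La,m_\Om\rangle=\delta_{\La\Om}$.

\begin{lemma}\label{rank}
Let $U$ be an upper set for the dominance order in a fixed degree, and let $\GG_U$ be the span of the $g_\La$ with $\La\in U$. Let $U_N=\{\La\in U:\ell(\La)\le N\}$. Taking the coefficients of the $m_\La$, $\La\in U_N$, is an isomorphism from the image of $\GG_U$ in $\RR_N$ onto $\KK^{U_N}$.
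\end{lemma}

\begin{proof}
The space $\GG_U$ is the orthogonal complement of the span of the $m_\Om$ with $\Om\notin U$, which is also the span of the $P_\Om$ with $\Om\notin U$. So $\GG_U$ is spanned by the $P_\La$, $\La\in U$. Since $\Om\le\La$ implies $\ell(\Om)\ge\ell(\La)$, those with $\ell(\La)>N$ vanish in $\RR_N$. The coefficient matrix of the others is unitriangular.
\end{proof}

\begin{corollary}\label{bosonic}
\begin{enumerate}
\item[(i)] All $f_n$ are nonzero.
\item[(ii)] Put $\rho_0=0$ and $\rho_n=f_{n-1}/f_n$. Then $\rho_n\ne\rho_1+\rho_{n-1}$ for $n\ge2$.
\item[(iii)] For every $l\geq1$, the two-variable polynomials $g_n(x,y)$, $n\ge l$, have no common zero other than $(0,0)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Work in fermionic degree $0$. For (i) take $U=\{(n)\}$, and for (ii) take $U=\{(n),(n-1,1)\}$. For (iii), let $U$ be the set of partitions of $2l$ with at most two parts. Each has a part $\ge l$, and the corresponding $g_\la(x,y)$ span all symmetric polynomials of degree $2l$. These include $(x+y)^{2l}$ and $(xy)^l$.
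\end{proof}

\subsection{Duality}

The usual duality argument for Macdonald polynomials works for any admissible weights.

\begin{lemma}\label{dual}
The dual weights $(\bar v_r,\bar w_r)$ are admissible.
\end{lemma}

\begin{proof}
Let $\omega$ be the automorphism $p_r\mapsto(-1)^{r-1}w_rp_r$, $\tp_r\mapsto(-1)^rv_r\tp_r$. It is an isometry from the given scalar product to the dual one. It sends $g_n$ to $e_n=m_{(\,;1^n)}$ and $\tg_n$ to $\tilde e_n=m_{(0;1^n)}$.

The monomials of $e_n$ and $\tilde e_n$ are squarefree in $x$, and remain so when $\theta_i$ is replaced by $x_i$. A product of squarefree monomials of degrees $\mu_1,\mu_2,\dots$ has its sorted exponent vector dominated by $\mu'$. Hence $\omega g_\La$ involves only $m_\Om$ with $\Om\le\La'$. The same is true of $\omega P_\La$, because $P_\La$ is a combination of the $g_\Gamma$ with $\Gamma\ge\La$. The $\omega P_\La$ form a basis, so the coefficient of $m_{\La'}$ in $\omega P_\La$ is nonzero. After normalization they solve \eqref{cond} for the dual weights.
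\end{proof}

\section{The fermionic weights}\label{ferm}

This section is devoted to the proof of the following statement.

\begin{proposition}\label{vprop}
After a rescaling, $v_r=1$ for all $r\ge1$.
\end{proposition}

We first treat large $r$ and then descend. We repeatedly use that the sequences $r\mapsto r^j\xi^r$, for $j\ge0$ and $\xi\in\KK^\times$, are linearly independent on any range $r\ge r_0$.

\subsection{A linear relation in each fermionic degree}

With $h_j$ the complete symmetric functions, put
\[
G_{m,d}=\sum_{j=0}^d\bar v_{m-1+j}\,h_j\,g_{d-j}\qquad(m\ge1,\ d\ge0).
\]

\begin{lemma}\label{Glemma}
\begin{enumerate}
\item[(i)] $G_{m,d}$ does not vanish in one variable.
\item[(ii)] If $d\ge2$ and $2\le N\le m$, then $G_{m,d}$, $G_{m-1,d}$ and $p_1G_{m,d-1}$ span, in $N$ variables, a space of dimension exactly $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in degree $(\binom m2+d\,|\,m)$ and in $m$ variables, and divide by $\theta_1\cdots\theta_m\prod_{i<j}(x_i-x_j)$. Then $m_{(\delta+\mu;\,)}$ and $p_{(\delta+\mu;\,)}$ both become the Schur polynomial $s_\mu$. The element $g_{(\delta+(d);\,)}$ is a nonzero multiple of $\tg_{m+d-1}\tp_{m-2}\cdots\tp_0$, which becomes $G_{m,d}$. Lemma~\ref{rank} with $U=\{(\delta+(d);\,)\}$ gives (i).

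For (ii) take the upper set
\[
U=\{\La:\La^\cd_1\ge m+d-1\}=\{(\delta+(d);\,),\ (\delta+(d-1,1);\,),\ (\delta+(d-1);1)\}.
\]
The space $\GG_U$ is spanned by
\[
\tg_{m+d-1}\,\tp_{m-2}\cdots\tp_0,\qquad p_1\,\tg_{m+d-2}\,\tp_{m-2}\cdots\tp_0,\qquad \tg_{m+d-2}\,\tp_{m-1}\,\tp_{m-3}\cdots\tp_0 .
\]
The first two become $G_{m,d}$ and $p_1G_{m,d-1}$. Since $s_{(j,1)}=h_jh_1-h_{j+1}$ for $j\ge-1$, the third becomes
\[
\sum_{j\ge-1}\bar v_{m-1+j}(h_jh_1-h_{j+1})\,g_{d-1-j}=p_1G_{m,d-1}-G_{m-1,d}.
\]
By Lemma~\ref{rank} the span has dimension $2$, and its elements are determined by their coefficients of $s_{(d)}$ and $s_{(d-1,1)}$. So the dimension is still $2$ in $N\ge2$ variables.
\end{proof}

Introduce the polynomials $\phi_r(\xi)=\xi^r+\bar w_r$ and $\phi_\mu=\prod_i\phi_{\mu_i}$. (Algebras generated by such generalized power sums are studied, for another purpose, in \cite{ER}.) Let $L_m$ be the linear form on $\KK[\xi]$ with $L_m(\xi^j)=\bar v_{m+j}$. Then
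\begin{equation}\label{Gp}
G_{m+1,d}=\sum_{\mu\vdash d}L_m(\phi_\mu)\,\frac{p_\mu}{z_\mu}.
\end{equation}
Let $\mathcal A_d$ be the span of the $\phi_\mu$, where $\mu\vdash d$ has no part equal to $1$. For $m\ge d\ge2$, Lemma~\ref{Glemma} shows that a nontrivial combination of the symmetric functions $G_{m+1,d}$ and $G_{m+2,d}$ is divisible by $p_1$. So $L_m$ and $L_{m+1}$ are linearly dependent on $\mathcal A_d$:
\begin{equation}\label{minor}
L_m(F)\,L_{m+1}(F')=L_{m+1}(F)\,L_m(F')\qquad(F,F'\in\mathcal A_d,\ m\ge d).
\end{equation}

\subsection{The weights of large index}

\begin{lemma}\label{expsum}
There are distinct $\xi_1,\dots,\xi_k\in\KK^\times$ and constants $C_i\neq0$ such that $\bar v_r=\sum_iC_i\xi_i^r$ for all large $r$.
\end{lemma}

\begin{proof}
We first show that $\bar v$ eventually satisfies a linear recurrence with constant coefficients. The quotients $F/F'$, with $F$ and $F'\neq0$ in the same $\mathcal A_d$, form a subfield $\mathcal E$ of $\KK(\xi)$.

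Suppose that $\xi\in\mathcal E$, say $F=\xi F'$. Then $b_m=L_m(F')$ satisfies $b_{m+1}^2=b_mb_{m+2}$ for $m\ge d$, by \eqref{minor}. So $b_m$ is eventually zero or geometric, which gives the recurrence.

Suppose that $\xi\notin\mathcal E$. The rational function $\phi_4/\phi_2^2\in\mathcal E$ has degree $2$ or $4$, and $\phi_6/\phi_3^2\in\mathcal E$ has degree $3$ or $6$. Hence $[\KK(\xi):\mathcal E]=2$, and $\mathcal E$ is the fixed field of a M\"obius involution $\sigma$. This involution is not $\xi\mapsto-\xi$, which does not preserve the poles of $\phi_6/\phi_3^2$. The two involutions commute, because both belong to the automorphism group of $\KK(\xi)$ over $\KK(\phi_4/\phi_2^2)$, whose order is at most $4$. Therefore $\sigma$ exchanges $0$ and $\infty$.

For partitions $\mu,\nu$ of the same size with no part $1$, the quotient $\phi_\mu/\phi_\nu$ equals $1$ at $\infty$, hence also at $0$. This gives $\bar w_r=\beta^r$ for all $r\ge2$, with $\beta=\bar w_3/\bar w_2$. Now apply \eqref{minor} to
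\[
\phi_3^2-\phi_6=2\beta^3\xi^3\qquad\text{and}\qquad\phi_4\phi_2-\phi_6=\beta^2\xi^4+\beta^4\xi^2 .
\]
We find that $(\bar v_{m+4}+\beta^2\bar v_{m+2})/\bar v_{m+3}$ is constant for $m\ge6$, which is again a recurrence.

Thus $\bar v_r$ is eventually a linear combination of sequences $r^j\xi^r$. By Lemma~\ref{dual}, so is $v_r$. We conclude with the classical argument for recurrent sequences with recurrent reciprocal \cite{Ben}. Choose $n\geq1$ such that the $n$-th powers of all the $\xi$ occurring in either sequence generate a torsion-free group $\Gamma$. On each residue class modulo $n$, the two sequences define mutually inverse elements of the Laurent polynomial ring $\KK[r][\Gamma]$. The units of this ring are the scalar multiples of elements of $\Gamma$. So $\bar v$ is eventually geometric on each residue class, and the lemma follows.
\end{proof}

\begin{lemma}\label{onepole}
In Lemma~\ref{expsum} we have $k=1$.
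\end{lemma}

\begin{proof}
We claim that there are $s_i\in\KK^\times$, with $s_1=1$, such that
\begin{equation}\label{node}
\bar w_r+\xi_i^r=s_i^r\,(\bar w_r+\xi_1^r)\qquad(r\ge2,\ 1\le i\le k).
\end{equation}

No $\xi_i$ is a common zero of all the $\phi_r$ with $r\ge2$. Otherwise $f(z)=(1-\xi_iz)e^{cz}$ for some $c$, and $g_n(1,-1)=0$ for $n\ge3$, contrary to Corollary~\ref{bosonic}(iii). Taking a generic combination of suitable powers of the $\phi_r$, we obtain $d$ and $F_0\in\mathcal A_d$ with $F_0(\xi_i)\ne0$ for all $i$.

Let $F\in\mathcal A_{ed}$ and $y_i=F(\xi_i)/F_0(\xi_i)^e$. For large $m$,
\[
L_m(FF_0^j)=\sum_iC_i\,y_i\,\xi_i^mF_0(\xi_i)^{j+e},\qquad L_m(F_0^{j+e})=\sum_iC_i\,\xi_i^mF_0(\xi_i)^{j+e}.
\]
Substituting these in \eqref{minor} gives an identity between exponential sums in $m$ and $j$. For each $j\ge0$ it holds for all large $m$, hence for all $m\in\mathbb Z$. It therefore holds for all $j\in\mathbb Z$ as well. At $j=-e$ it says that $(\sum_iC_iy_i\xi_i^m)/\bar v_m$ is constant for large $m$. So $y_i$ does not depend on $i$, that is,
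\[
F(\xi_i)=\bigl(F_0(\xi_i)/F_0(\xi_1)\bigr)^e\,F(\xi_1)\qquad(F\in\mathcal A_{ed}).
\]
Taking $F=\phi_r^d$, we see that $R=\{r\ge2:\phi_r(\xi_i)\ne0\}$ is independent of $i$. Taking $F=\phi_\mu^d$ and $F=\phi_\mu^{d-1}\phi_\nu$ with $|\nu|=|\mu|$, we see that $\phi_\mu(\xi_i)/\phi_\mu(\xi_1)$ depends only on $|\mu|$ when the parts of $\mu$ lie in $R$. This ratio is multiplicative, so it defines a character of the subgroup of $\mathbb Z$ generated by $R$. As $\KK$ is algebraically closed, it has the form $s_i^{|\mu|}$. This proves \eqref{node}.

The $s_i$ are distinct, by \eqref{node} for $r=2,3$. Suppose that $k\ge3$. By \eqref{node}, the determinant with rows $(1,\xi_i^r,s_i^r)$, $i=1,2,3$, vanishes for all $r\ge2$. Hence
\[
\{\xi_1s_2,\ \xi_2s_3,\ \xi_3s_1\}=\{\xi_2s_1,\ \xi_3s_2,\ \xi_1s_3\}
\]
as multisets. This forces $\xi_1s_2=\xi_2s_1=\xi_2$. Then \eqref{node} gives $s_2^r=1$ for all $r\ge2$, so $s_2=s_1$, a contradiction. Thus $k\le2$, and the same bound holds for the dual weights.

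Suppose that $k=2$. Then $v_r=B_1\eta_1^r+B_2\eta_2^r$ for large $r$, with $\eta_1\neq\eta_2$ and $B_1B_2\ne0$. The four terms of $\bar v_rv_r$ can add up to $1$ only if $\xi_1\eta_1=\xi_2\eta_2$ and $\xi_1\eta_2=\xi_2\eta_1$. Hence $\xi_2=-\xi_1$. Now \eqref{node} for $r=3$ shows that $s_2\ne\pm1$, and for $r=2$ it then gives $\phi_2(\xi_1)=\phi_2(\xi_2)=0$. By \eqref{Gp}, for large $m$ the three functions $G_{m,2}$, $G_{m-1,2}$ and $p_1G_{m,1}$ are multiples of $p_1^2$. This contradicts Lemma~\ref{Glemma}(ii).
\end{proof}

\subsection{Descent}

\begin{proof}[Proof of Proposition~\ref{vprop}]
By Lemma~\ref{onepole} we may rescale so that $v_r=1$ for large $r$. Put
\[
\hat f(z)=\sum_n\hat f_nz^n=\frac{f(z)}{1-z},\qquad\sum_d\hat g_dz^d=\prod_i\hat f(x_iz).
\]
For large $m$ we have $G_{m,d}=\hat g_d$ for all $d$. By Lemma~\ref{Glemma},
\begin{equation}\label{fhat}
\hat f_n\ne0\qquad(n\ge0),
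\end{equation}
and for $d\ge2$ the polynomials $\hat g_d$ and $p_1\hat g_{d-1}$ are independent in two variables. Put $\tau_a=f_a/\hat f_a\neq0$, so that $\tau_0=1$ and $\hat f_{a-1}/\hat f_a=1-\tau_a$. The independence means that $\tau_a+\tau_b$ is not constant on $\{a+b=d\}$.

Suppose that $v_j\ne1$ for some $j\ge1$, and take $j$ maximal. For $m=j+2\ge3$ we have $G_{m,d}=\hat g_d$ and $G_{m-1,d}=\hat g_d+(\bar v_j-1)g_d$. By Lemma~\ref{Glemma}(ii), $g_d$ is a combination of $\hat g_d$ and $p_1\hat g_{d-1}$ in three variables. On coefficients this reads
\[
\tau_a\tau_b\tau_c=\mu_d+\nu_d(\tau_a+\tau_b+\tau_c)\qquad(a+b+c=d\ge2)
\]
for some constants $\mu_d,\nu_d$. Compare the relations for $(a,b,c)$ and $(a,b,0)$, letting $a$ and $b$ vary with $a+b=d$. This gives $\nu_{d+c}=\tau_c\,\nu_d$ for $d\ge2$ and $c\ge0$.

If $\nu_2=0$, all $\nu_d$ vanish and $\tau_a\tau_b=\tau_{a+b}$. If $\nu_2\ne0$, the same follows from $\tau_{a+b}\nu_2=\nu_{a+b+2}=\tau_a\tau_b\nu_2$. Hence $\tau_a=\tau^a$ for some $\tau\ne0$, and $f(z)=\hat f(\tau z)$. Taking logarithms gives $\tau^r(1+w_r)=1$ for all $r\ge1$.

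The dual weights satisfy the same assumptions, so $\sigma^r(1+\bar w_r)=1$ for some $\sigma\ne0$. Then $\tau^r+\sigma^r=1$ for all $r\geq 1$. The cases $r=1,2$ give $\tau\sigma=0$, a contradiction.
\end{proof}

\section{The bosonic weights}\label{bos}

From now on $v_r=1$ for $r\ge1$, and we put $\alpha=w_1$.

\begin{proposition}\label{wprop}
There is $t\in\KK$ such that $w_r[r]_t=\alpha[r]_Q\ne0$ for all $r\ge1$, where $Q=1+\alpha(1-t)$.
\end{proposition}

Theorem~\ref{main2} follows at once from Propositions~\ref{special}, \ref{vprop} and \ref{wprop}, with $u=v_0$. It remains to prove Proposition~\ref{wprop}.

\subsection{A functional equation}

Recall that $\rho_a=f_{a-1}/f_a$. Put $k_0=0$, $k_a=\hat f_{a-1}/f_a$ for $a\ge1$, and $\kappa_a=1+k_a=\hat f_a/f_a$. By \eqref{fhat}, all $\kappa_a$ are nonzero, and so are $k_a$ and $\rho_a$ for $a\ge1$. Moreover
\begin{equation}\label{krho}
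k_1=\rho_1=\alpha,\qquad k_a=\kappa_{a-1}\rho_a,\qquad k_a-\rho_a=k_{a-1}\rho_a\qquad(a\geq1).
\end{equation}
Let $H_n=\tg_n-\bar v_0\tp_0g_n=\sum_{r\ge1}\tp_rg_{n-r}$. The coefficient of $\theta_ix^\eta$ in $H_n$ is $k_{\eta_i}\prod_jf_{\eta_j}$ when $|\eta|=n$.

\begin{lemma}\label{Flemma}
For each $n\ge3$ there are $t_n\in\KK$ and $\epsilon_n\in\KK^\times$ such that
\begin{equation}\label{F}
k_a-t_nk_a\rho_b-\kappa_{n-1}\rho_a=\epsilon_n(\rho_n-\rho_a-\rho_b)\qquad(a+b=n).
\end{equation}
With $Q_n=1+\alpha(1-t_n)$, we have
\begin{equation}\label{krec}
k_{n-1}=Q_nk_{n-2}+\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Put $l=n-1$. In degree $(n|1)$, the upper set $U=\{\La:\La^*_1\ge l\}$ consists of $(n;\,)$, $(0;n)$, $(l;1)$, $(1;l)$ and $(0;l,1)$. The space $\GG_U$ is spanned by $H_n$, $\tp_0g_n$, $p_1H_l$, $\tp_1g_l$ and $\tp_0p_1g_l$. Their coefficients of $\theta_1x_1^ax_2^b$, divided by $f_af_b$, are
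\[
k_a,\qquad 1,\qquad k_a-\rho_a+k_a\rho_b,\qquad\rho_a,\qquad\rho_a+\rho_b .
\]
Since $|U_2|=4$, Lemma~\ref{rank} shows that the functions $k_a$, $k_a\rho_b$, $\rho_a$, $\rho_b$ and $1$ are linearly dependent on $\{a+b=n\}$. Evaluation at $(n,0)$ and $(0,n)$ shows that the relation has the form
\[
A(k_a-\kappa_l\rho_a)+B\,k_a\rho_b=\epsilon\,(\rho_n-\rho_a-\rho_b).
\]
The right side is symmetric in $a,b$. If $A=0$, comparing $(l,1)$ with $(1,l)$ gives $B\alpha k_{l-1}\rho_l=0$. Then $B=0$, and $\epsilon=0$ by Corollary~\ref{bosonic}(ii). So $A\ne0$, and we obtain \eqref{F}.

The left side of \eqref{F} equals $-\alpha\rho_l(\kappa_{l-1}+t_n)$ at $(1,l)$, and $\rho_l\bigl(\kappa_{l-1}(1-\alpha t_n)-\kappa_l\bigr)$ at $(l,1)$. Equating the two gives \eqref{krec}.

Suppose that $\epsilon_n=0$. Then both values vanish, so
\begin{equation}\label{bad}
\kappa_l=\kappa_{l-1}+\alpha\kappa_{l-1}^2 .
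\end{equation}
In degree $(n|2)$, the upper set $U=\{\La:\La_1^*\ge l\}$ consists of $(n,0;\,)$, $(l,1;\,)$, $(l,0;1)$ and $(1,0;l)$. A basis of $\GG_U$ is $H_n\tp_0$, $\tp_1\tp_0g_l$, $H_l\tp_1$, $p_1H_l\tp_0$. The coefficients of $\theta_1\theta_2x_1^ax_2^bx_3^c$ in these elements, divided by $f_af_bf_c$, are
\[
X_1=k_a-k_b,\qquad X_2=\rho_a-\rho_b,\qquad X_3=k_a\rho_b-k_b\rho_a,\qquad X_1-X_2+X_3+\rho_cX_1 .
\]
Hence the function
\[
X_1-\kappa_lX_2-t_nX_3+\kappa_{l-1}\rho_cX_1
\]
comes from a nonzero element of $\GG_U$. It vanishes for $c=0$, by antisymmetrizing \eqref{F}. At $(1,0,l)$ it equals $\alpha(1-\kappa_l+k_l)=0$. At $(l,0,1)$ it equals $\rho_l(\kappa_{l-1}-\kappa_l+\alpha\kappa_{l-1}^2)$, which is zero by \eqref{bad}. So all the $m_\La$ with $\La\in U$ have coefficient zero in this element, contrary to Lemma~\ref{rank}.
\end{proof}

Equation \eqref{F} can be rewritten as
\[
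k_a(1-t_n\rho_b)-k_n+\kappa_{n-1}\rho_b=(\epsilon_n-\kappa_{n-1})(\rho_n-\rho_a-\rho_b).
\]
At $b=1$ the left side is $(Q_n-Q_{n+1})k_{n-1}$, by \eqref{krec}. In view of Corollary~\ref{bosonic}(ii), we conclude that
\begin{equation}\label{equiv}
t_{n+1}=t_n\iff\epsilon_n=\kappa_{n-1},
\end{equation}
and that in this case
\begin{equation}\label{G}
k_a(1-t_n\rho_b)=k_n-\kappa_{n-1}\rho_b\qquad(a+b=n).
\end{equation}

\subsection{Stabilization}

\begin{lemma}\label{stab}
The sequence $t_n$ is eventually constant.
\end{lemma}

\begin{proof}
Work in two variables $x,y$, with $g_n=\sum f_af_bx^ay^b$ and $H_n=\sum k_af_af_bx^ay^b$, the sums being over $a+b=n$. By \eqref{krho} and \eqref{F},
\begin{gather}
H_n=x\,(H_{n-1}+g_{n-1}),\label{rec1}\\
\Sigma_n:=(x-t_ny)H_{n-1}-k_{n-1}\,x\,g_{n-1}=\epsilon_n\bigl(\rho_ng_n-(x+y)g_{n-1}\bigr).\label{rec2}
\end{gather}
In particular $\Sigma_n$ is symmetric. Since $\epsilon_n\rho_n\ne0$, a common zero of $H_l$ and $g_l$, for $l\ge2$, is a zero of every $g_n$ with $n\ge l$. By Corollary~\ref{bosonic}(iii), the forms $H_l$ and $g_l$ are coprime. It then follows from \eqref{rec2} that $\gcd(g_n,g_{n-1})$ divides $x-t_ny$.

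Using \eqref{rec1} and \eqref{rec2} to eliminate $H_n$ and $H_{n-1}$, we get
\[
(x-t_ny)\,\Sigma_{n+1}=x\,(Ag_n+Bg_{n-1}),
\]
where
\begin{align*}
A&=\rho_n\bigl(\epsilon_n(x-t_{n+1}y)-\kappa_{n-1}(x-t_ny)\bigr),\\
B&=(x-t_{n+1}y)\bigl((\kappa_{n-1}-\epsilon_n)x-(t_n+\epsilon_n)y\bigr).
\end{align*}
After multiplication by $y-t_nx$, the left side is symmetric. Antisymmetrizing gives $A^\flat g_n+B^\flat g_{n-1}=0$, where
\[
A^\flat=x(y-t_nx)A(x,y)-y(x-t_ny)A(y,x)
\]
and $B^\flat$ is defined likewise. The cubic form $A^\flat$ is thus divisible by $g_{n-1}/\gcd(g_n,g_{n-1})$, which has degree at least $n-2$. So $A^\flat=0$ for $n\ge6$.

The coefficient of $x^3$ in $A^\flat$ is $-t_n\rho_n(\epsilon_n-\kappa_{n-1})$. By \eqref{equiv}, for every $n\ge6$ either $t_n=0$ or $t_{n+1}=t_n$. The lemma follows.
\end{proof}

\subsection{Solution of the functional equation}

\begin{lemma}\label{alt}
Let $t$ be the eventual value of $t_n$, and $Q=1+\alpha(1-t)$. One of the following holds:
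\begin{enumerate}
\item[(I)] $w_r[r]_t=\alpha[r]_Q\ne0$ for all $r\ge1$;
\item[(II)] $1+\bar w_r=t^r-s^r$ for all $r\ge1$, with $t\notin\{0,1\}$ and $s\notin\{0,t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first note that (I) follows from
\begin{equation}\label{kfinal}
k_b=\alpha[b]_Q\qquad(b\ge0).
\end{equation}
Indeed, \eqref{kfinal} gives $\alpha[r]_Q\ne0$ and $\sum_b\alpha[b]_Qf_bz^b=zf(z)/(1-z)$. For $t\ne1$ this says $f(Qz)/f(z)=(1-tz)/(1-z)$, whence $\bar w_r(Q^r-1)=1-t^r$. For $t=1$ it says $\alpha f'/f=1/(1-z)$, whence $w_r=\alpha$.

Suppose that $k_a$ is not eventually constant. Fix $b\ge1$ and let $a$ be large. By \eqref{krec}, $k_{a+j}=Q^jk_a+\alpha[j]_Q$ for $j\geq0$, and \eqref{G} becomes
\[
k_a\bigl(1-t\rho_b-Q^b+Q^{b-1}\rho_b\bigr)=\alpha[b]_Q-\bigl(1+\alpha[b-1]_Q\bigr)\rho_b .
\]
Since $k_a$ takes at least two values, the right side is zero. Together with $k_b=(1+k_{b-1})\rho_b$, this gives \eqref{kfinal} by induction on $b$.

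Suppose now that $k_a=k$ for all $a>j$, while $k_j\ne k$. Such a $j\ge0$ exists when $k_a$ is eventually constant, because $k\neq0=k_0$. By \eqref{krec}, $t_n=t=(1+k)/k$ for $n\ge j+3$. So \eqref{G} gives
\[
(k_a-k)(1-t\rho_b)=0\qquad(a+b\ge j+3).
\]
If $j\ge2$, this fails for $(a,b)=(j,j+1)$, since $t\rho_{j+1}=(1+k)/(1+k_j)\ne1$. If $j=0$, then $k=\alpha$ and $Q=0$, so \eqref{kfinal} holds. If $j=1$, we use $\hat f_a/\hat f_{a-1}=\kappa_a/k_a$, which equals $1+1/\alpha$ for $a=1$ and $t$ for $a\ge2$. Thus
\[
\hat f(z)=\frac{1-sz}{1-tz},\qquad s=t-\hat f_1=\frac1k-\frac1\alpha .
\]
Here $t\notin\{0,1\}$ because $t=\kappa_2/k=1+1/k$, and $s\notin\{0,t\}$ because $k\neq\alpha$ and $\hat f_1\ne0$. Taking logarithms gives (II).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{wprop}]
Apply Lemma~\ref{alt} to the given weights and to the dual weights, marking the parameters of the latter with primes. If the given weights satisfy (I), we are done. If the dual weights satisfy (I), then $\alpha'=1/\alpha$, $w_r[r]_{Q'}=\alpha[r]_{t'}\ne0$ and $t'=1+\alpha(1-Q')$. So the proposition holds with $t=Q'$.

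Otherwise both satisfy (II). The identity $(1+\bar w_r)(1+w_r)=(1+\bar w_r)+(1+w_r)$ then gives the equality of multisets
\[
\{tt',\ ss',\ s,\ s'\}=\{ts',\ st',\ t,\ t'\}.
\]
This is impossible, since $tt'$ differs from all four elements on the right.
\end{proof}

This completes the proof of Theorem~\ref{main2}.

\section{Two weaker problems}\label{weak}

We end with two examples showing that the classification changes if its hypotheses are relaxed. We do not classify the solutions of these weaker problems.

\subsection{Scalar products that are not multiplicative}

Suppose that we only ask the $p_\La$ to be orthogonal. One might expect a solution to agree with \eqref{new} up to a constant in each sufficiently large degree, with parameters depending on the degree. This is false.

Work over $\mathbb R$ and start from $\alpha=t=u=1$, so that $P_\la=s_\la$ in fermionic degree $0$. For each $n\ge7$, multiply the squared norm of $p_{n-2}p_2$ by a positive number different from $1$. By the Murnaghan--Nakayama rule, $p_{n-2}p_2=p_{n-2}(s_{(2)}-s_{(1,1)})$ involves only Schur functions of the shapes
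\[
(n),\ (n-1,1),\ (n-2,2),\ (a,3,1^{n-a-3}),\ (a,2,2,1^{n-a-4}),\ (2,2,1^{n-4}),\ (2,1^{n-2}),\ (1^n).
\]
These shapes form a chain, since $(a,3,1^b)>(a,2,2,1^{b-1})>(a-1,3,1^{b+1})$. Each Schur function outside the chain remains orthogonal to all the others. The Gram--Schmidt process along the chain therefore solves \eqref{cond}.

However, the numbers $W_\mu=\langle p_\mu,p_\mu\rangle/z_\mu$ now violate $W_{(n-2,2)}W_{(1^n)}=W_{(n-2,1,1)}W_{(2,1^{n-2})}$. So in no degree $(n|0)$ with $n\ge7$ is this scalar product proportional to a multiplicative one.

\subsection{Triangularity in $\La^*$ alone}

If the circles are ignored in the triangularity condition, a fourth parameter appears. Let $u'$ be another indeterminate, and take $v_0=u'$, $v_1=u$, $v_r=1$ for $r\ge2$, with $w_r$ as in \eqref{new}. By Theorem~\ref{main2} these weights are not admissible.

The substitution $\iota:\theta_i\mapsto x_i\theta_i$ sends $\tp_r$ to $\tp_{r+1}$. It is therefore an isometric embedding of $(\RR,\langle\,,\rangle_u)$ into $\RR$ with the new scalar product, and the sum $\RR=\iota\RR\oplus\tp_0\,\iota\RR$ is orthogonal. It also sends $m_\La$ to a monomial $m_\Om$ with $\Om^*=\La^\cd$. By Proposition~\ref{exist}, the elements $\iota P^{(u)}_\La$ and $\tp_0\,\iota P^{(u)}_\La$ form an orthogonal basis, and those with $\La^\cd\le\la$ involve only the $m_\Om$ with $\Om^*\le\la$. The two sets have the same cardinality, so they span the same space, for every partition $\la$.

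\end{document}
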